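# Randomly driven granular fluids: exact contact singularity and the range of noise-induced recollisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady state of $N$ inelastic hard spheres heated by white noise, without any closure approximation. Simulations have located the breakdown of molecular chaos near grazing collisions. We determine the singularity there exactly, for every $N\ge2$, every dimension $d\ge2$ and every unjammed density. For a pair not touched by a third sphere, the precollisional distribution diverges as a power of the normal relative velocity, with positive amplitude at every tangential velocity. The exponent is the one known for a single particle bouncing on a wall. Molecular chaos therefore fails for every restitution coefficient $\alpha<1$. The dynamic contact correlation is infinite for $\alpha\le1/2$, and the collision frequency is infinite for $\alpha\le e^{-\pi/\sqrt3}$. Among isolated pairs at contact, the ratio of approaching to receding ones is exactly $\max(\alpha,1/2)$. We also determine the width of the region in which noise-induced recollisions occur.

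## I. INTRODUCTION

Vibrated layers of grains are often modeled as inelastic hard spheres driven by independent random forces [2,3]. Heating and collisional cooling then balance in a non-equilibrium steady state (NESS). Its usual kinetic description assumes molecular chaos, i.e. that the pair distribution $f^{(2)}$ of colliding particles factorizes. Precollisional correlations have been measured in both driven and cooling systems [4,5].

Pagonabarraga, Trizac, van Noije and Ernst [1] analyzed this assumption by molecular dynamics. They concluded that it fails only in a small pocket of phase space, where the normal relative velocity nearly vanishes. They identified recollisions caused by the noise as an important mechanism. They also found that static and dynamic contact correlations separate below $\alpha\approx0.5$. The form of the singularity and the size of the pocket were left undetermined.

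Much more is known about a single randomly accelerated particle near a wall. McKean [6] obtained its return velocity, and Cornell, Swift and Bray [7] found inelastic collapse below $\alpha_c=e^{-\pi/\sqrt3}\simeq0.163$. Burkhardt, Franklin and Gawronski [8] and Burkhardt and Kotsev [9] analyzed its steady state between two walls. The distribution at a wall behaves as $v^{-\beta}$, with $\beta$ given by Eq. (7) below. The density has a singular part $x^{(1-\beta)/3}$, which diverges for $\alpha<1/2$, and the collision rate is infinite for $\alpha\le\alpha_c$.

Hwang, Jang and Velázquez [10] gave a mathematical analysis of the half-line problem, based on confluent hypergeometric solutions. Kim and Weidner [11] recently treated curved domains for the adjoint, super-elastic reflection law. The exponent, its two thresholds and the special functions used below all come from this one-particle literature. Power-law pair correlations have also been reported in driven one-dimensional gases [2,12].

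In a fluid the pair obeys no closed equation. The contact surface is curved, the tangential motion tends to separate the partners, and other spheres interrupt their encounter with unknown statistics. Our aim is to solve the contact problem in this setting. We derive an exact sum rule for the $N$-particle NESS and deduce from it that

$$f^{(2)}\simeq A\,F_\beta(h,-u)$$

for small gap $h$ and small normal velocity $u$. Here $F_\beta$ is explicit, and $A$ is a nonzero amplitude depending on the other variables. This asymptotic law concerns pairs not touched by a third sphere. The divergences that it implies hold for the complete collisional averages.

Section II establishes the law. Section III applies it to the quantities measured in [1] and determines the range of the recollisions. Properties of the special functions are collected in the Appendix.

## II. KINETIC THEORY FOR THE NESS

### A. Model and pair balance equation

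Consider $N\ge2$ smooth spheres of unit mass and diameter $\sigma$ in a periodic box of side larger than $4\sigma$, with $d\ge2$ and $0<\alpha<1$. They obey

$$d\mathbf r_i=\mathbf v_i\,dt,\qquad d\mathbf v_i=\xi_0\,d\mathbf W_i+\sum_{j\ne i}\hat{\mathbf r}_{ij}\,dJ_{ij}.\tag{1}$$

The $\mathbf W_i$ are independent Wiener processes. The cumulative impulse $J_{ij}=J_{ji}$ is non-anticipating and nondecreasing, and it grows only when $i$ and $j$ touch. A pair is *isolated* if no third sphere touches either partner. Let $E$ be the total kinetic energy in the center of mass frame. By a NESS we mean a solution with three properties.

1. Every jump of $J_{ij}$ at an isolated contact turns a normal relative velocity $-y<0$ into $\alpha y$. Impulses never increase $E$.
2. The relative positions and velocities are stationary, and $\langle E\rangle<\infty$.
3. With positive probability no two spheres touch.

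As in [1], the existence of a NESS is taken as given. Uniqueness is not needed, and nothing further is assumed about multiple contacts or about the motion after a collapse. We symmetrize over particle labels and choose units with $\xi_0=1$. The letters $C,c$ denote positive constants independent of the scaling variables.

For the pair $(1,2)$ write $\mathbf r=\mathbf r_{12}$, $\mathbf g=\mathbf v_{12}$, and

$$h=r-\sigma,\qquad u=\mathbf g\cdot\hat{\mathbf r},\qquad \mathbf w=\mathbf g-u\hat{\mathbf r},\qquad \rho=(h^2+u^6)^{1/6}.\tag{2}$$

We use three measures.

- $\mu$ is the stationary distribution. Up to normalization, its pair marginal is $f^{(2)}$.
- $\nu$ is the mean rate of isolated $(1,2)$ collisions, as a measure on precollision states with $y=-u>0$. It corresponds to $yf^{(2)}$ at contact.
- $\lambda$ is the mean rate of the continuous part of $2J_{12}$ at isolated contacts. It is carried by $\rho=0$, because the times with $h=0$ and $u\neq0$ are countable.

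A *window* is a smooth function $\eta\ge0$ of the relative positions and of $\mathbf w$. Its support is a compact set on which the pair is isolated and $h<\sigma$. The letter $K$ denotes such a compact set, with $u$ unrestricted. A window is unchanged by every collision that occurs on its support.

Let $L=\sum_i(\mathbf v_i\cdot\nabla_{\mathbf r_i}+\frac12\nabla^2_{\mathbf v_i})$. On functions $\psi(h,u)$ it reduces to $L_0+(w^2/r)\partial_u$, where $L_0=u\partial_h+\partial_u^2$. Itô's formula for $\eta\psi$, together with stationarity, gives

$$\int\eta\,L_0\psi\,d\mu+\int\eta\,\delta\psi\,d\nu+\partial_u\psi(0,0)\int\eta\,d\lambda=-R[\psi].\tag{3}$$

Here $\delta\psi(y)=\psi(0,\alpha y)-\psi(0,-y)$, and

$$R[\psi]=\int\Big(\eta\frac{w^2}{r}\partial_u\psi+\psi L\eta\Big)d\mu,\qquad |R[\psi]|\le C\int_K\Big(|\partial_u\psi|+(1+\sqrt E)|\psi|\Big)d\mu.\tag{4}$$

The curvature and all other spheres enter only through $R$.

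For $\psi=u$ both impulse terms are nonnegative and $R$ is finite. Hence $\int_Ky\,d\nu$ and $\lambda(K)$ are finite. This justifies (3) for every smooth $\psi$ with bounded $\partial_u\psi$ and $L_0\psi$.

### B. Scale invariant test functions

A function has degree $-p$ if it is multiplied by $\varepsilon^{-p}$ under $(h,u)\to(\varepsilon^3h,\varepsilon u)$. The Appendix constructs a solution $F_p$ of $L_0F_p=0$ of degree $-p$. It is entire in $p$, smooth on $h\ge0$ away from the origin, and positive for $0<p\le2$. Moreover $F_0=1$, and for $y>0$

$$F_p(0,y)=y^{-p},\qquad F_p(0,-y)=a(p)\,y^{-p},\qquad a(p)=2\cos\frac{\pi(p-1)}3.\tag{5}$$

Consequently

$$\delta F_p=\Delta(p)\,y^{-p},\qquad \Delta(p)=\alpha^{-p}-a(p).\tag{6}$$

The function $\Delta$ is positive on $[-1,-\frac12]$ and at $p=2$. It is strictly convex on $[-\frac12,2]$ and vanishes at $0$. It therefore has exactly one further zero $\kappa\in(-\frac12,2)$ in $[-1,2]$, counted with multiplicity.

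There is no other zero on the line $\mathrm{Re}\,p=\kappa$, since $|a(\kappa+it)|>a(\kappa)=|\alpha^{-\kappa-it}|$ for real $t\ne0$. With $\beta=2-\kappa$ and $a(2-\beta)=a(\beta)$, the equation for the zero reads

$$\alpha=\Big[2\cos\frac{\pi(\beta-1)}3\Big]^{1/(\beta-2)}.\tag{7}$$

As $\alpha$ decreases from 1 to 0, $\beta$ increases from 0 to $5/2$. It equals $1$ at $\alpha=1/2$, $3/2$ at $\alpha=1/3$, and $2$ at $\alpha_c$.

We also need *potentials*. These are smooth functions $\Psi$ for which $H=-L_0\Psi$ has compact support and

$$|\Psi|\le C(1+\rho)^{-2},\qquad|\partial_u\Psi|\le C(1+\rho)^{-3}.\tag{8}$$

They satisfy $|\delta\Psi|\le C\min(y,y^{-2})$. Every smooth compactly supported $H$ has a potential (see the Appendix). If $H$ is even under $(h,u)\to(-h,-u)$, so is its potential, and then $\partial_u\Psi(0,0)=0$.

Write $\Psi^\varepsilon(h,u)=\Psi(h/\varepsilon^3,u/\varepsilon)$, and similarly $H^\varepsilon$. Equation (3) becomes

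$$\varepsilon^{-2}\int\eta H^\varepsilon d\mu=\int\eta\,\delta\Psi(y/\varepsilon)\,d\nu+\varepsilon^{-1}\partial_u\Psi(0,0)\int\eta\,d\lambda+R[\Psi^\varepsilon].\tag{9}$$

Let $H_0\ge0$ be an even choice of $H$ with $H_0\ge1$ on $\rho\le1$. The right side of (9) is $O(\varepsilon^{-1})$. Taking $H=H_0$ and $\eta=1$ on $K$, we get $\mu(K,\rho\le\varepsilon)=O(\varepsilon)$.

### C. Sum rule for collisional moments

Let $p_*$ be the supremum of the $p\le2$ such that, for every $K$,

$$\int_{K,\,\rho\le1}\rho^{-p-2}d\mu+\int_{K,\,y\le1}y^{-p}d\nu<\infty.\tag{10}$$

The preceding estimates give $p_*\ge-1$. Put $\bar p=\min(p_*+1,\,1+p_*/2)$, so that $\bar p>p_*$ unless $p_*=2$. The Cauchy–Schwarz inequality and $\langle E\rangle<\infty$ give

$$\int_{K,\,\rho\le2}\big[\rho^{-p-1}+(1+\sqrt E)\rho^{-p}\big]d\mu<\infty\qquad(p<\bar p).\tag{11}$$

This gain from $p_*$ to $\bar p$ is what makes a closure assumption unnecessary.

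Fix a smooth nondecreasing function $\theta$, equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. Set $\tilde F_p=[1-\theta(\rho)]F_p$ and insert $\psi=\theta(\rho/\varepsilon)\tilde F_p$ in (3). The inner cutoff contributes $O(\rho^{-\mathrm{Re}\,p-2})$ to $L_0\psi$, supported on $\varepsilon\le\rho\le2\varepsilon$. For $\mathrm{Re}\,p<p_*$ we may let $\varepsilon\to0$ by dominated convergence. The result is the sum rule

$$\Delta(p)\,\mathcal M(p)=-\mathcal S(p),\qquad \mathcal M(p)=\int_{y\le1}\eta\,y^{-p}d\nu,\tag{12}$$

where

$$\mathcal S(p)=R[\tilde F_p]+\int\eta L_0\tilde F_p\,d\mu+\int_{y>1}\eta\,\delta\tilde F_p\,d\nu .$$

The last two integrals are supported in bounded regions away from $\rho=0$ and are entire in $p$. By (11), $\mathcal S$ is thus analytic for $\mathrm{Re}\,p<\bar p$.

If $\bar p>0$, then (3) with $\psi=\tilde F_0$ gives $\mathcal S(0)=0$. The only possible singularity of $\mathcal S/\Delta$ on $[-1,\bar p)$ is therefore a simple pole at $\kappa$. This includes the case $\kappa=0$.

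Next, (8) implies $|\partial_u\Psi^\varepsilon|\le C\varepsilon^p\rho^{-p-1}$ for $-1\le p\le2$, and $|\Psi^\varepsilon|\le C\varepsilon^p\rho^{-p}$ for $0\le p\le2$. For $p<0$ we use $|\Psi^\varepsilon|\le C$. Together with (11), these bounds give

$$R[\Psi^\varepsilon]=O(\varepsilon^p)\qquad(-1\le p<\bar p).\tag{13}$$

We now prove that $p_*\ge\kappa$. Suppose not, and put $p_1=\min(\bar p,\kappa)>p_*$. Landau's theorem [13] states that the Laplace transform of a positive measure is singular at the real point of its boundary of convergence. Applied in the variable $\ln(1/y)$, it shows through (12) that $\mathcal M(p)$ converges for every window and every $p<p_1$.

For $-1\le p<p_1$ the collision term in (9) is then $O(\varepsilon^p)$, because $|\delta\Psi(y)|\le Cy^{-p}$. Taking $H=H_0$ and using (13), we obtain $\mu(K,\rho\le\varepsilon)=O(\varepsilon^{p+2})$. Hence $p_*\ge p_1$, a contradiction. We conclude that

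$$p_*\ge\kappa,\qquad\bar p>\kappa.$$

Finally, take a compactly supported $\Psi$ with $\partial_u\Psi(0,0)=1$. All terms of (9) except the one containing $\lambda$ are $O(\varepsilon^p)$ for some $p>-1$. Thus $\lambda=0$: an isolated pair carries no persistent contact force.

### D. Scaling form at contact

By (12), $\mathcal M(p)-A_\eta/(\kappa-p)$ extends analytically across the whole line $\mathrm{Re}\,p=\kappa$, for some $A_\eta\ge0$. For $\kappa\neq0$ the amplitude is the convergent steady state average $A_\eta=\mathcal S(\kappa)/\Delta'(\kappa)$.

We use the Wiener–Ikehara theorem [13]. Let $\Sigma(t)$ be nondecreasing, and let $\int_0^\infty e^{-zt}d\Sigma$ converge for $\mathrm{Re}\,z>1$. If its difference from $A/(z-1)$ extends continuously to $\mathrm{Re}\,z=1$, then $e^{-t}\Sigma(t)\to A$.

Choose $\Sigma(t)=\int_{e^{-t}<y\le1}\eta\,y^{-\kappa-1}d\nu$, whose transform is $\mathcal M(\kappa+1-z)$. Differences of the resulting limit give the asymptotic collision rate in every interval $\varepsilon y_1<y\le\varepsilon y_2$. They also give $\nu(K,V\le y\le2V)\le CV^\kappa$ for $V\le1$. This bound controls the tails, so that

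$$\boxed{\ \lim_{\varepsilon\to0}\varepsilon^{\beta-2}\int\eta\,\varphi(y/\varepsilon)\,d\nu=A_\eta\int_0^\infty\varphi(y)\,y^{1-\beta}dy\ }\tag{14}$$

for every piecewise continuous $\varphi$ with $y^\kappa|\varphi(y)|\le C\min(y^s,y^{-s})$ for some $s>0$.

The functional $A_\eta$ is positive and additive, and it depends only on the values of $\eta$ at $h=0$. Hence $A_\eta=\int\eta\,dA$, where $A$ is a locally finite measure on contact configurations and tangential velocities.

Now multiply (9) by $\varepsilon^{-\kappa}$. The remainder vanishes in the limit by (13), since $\bar p>\kappa$. The collision term converges by (14). The Green identity (A3) then yields

$$\boxed{\ \lim_{\varepsilon\to0}\varepsilon^{\beta-4}\int\eta\,H^\varepsilon\,d\mu=A_\eta\int_0^\infty\!dh\int_{-\infty}^{\infty}\!du\;H(h,u)\,F_\beta(h,-u).\ }\tag{15}$$

The limiting measure has a density, so (15) extends to bounded, compactly supported, piecewise continuous $H$. In particular $\mu(K,\rho\le\varepsilon)=O(\varepsilon^{\kappa+2})$.

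Equations (14) and (15) are the precise meaning of $f^{(2)}\simeq AF_\beta(h,-u)$. At contact they state that $f^{(2)}\simeq A|u|^{-\beta}$ for approaching pairs.

### E. Positivity of the amplitude

Let $\mathcal D$ be a connected component of the contact-free configurations that has positive probability. From any initial state in $\mathcal D$, the noise follows any compatible smooth path in $\mathcal D$, to any given accuracy, with positive probability. By stationarity, $\mu$ gives positive weight to every open set of states with configuration in $\mathcal D$.

The boundary of $\mathcal D$ contains isolated contacts. To reach one, move a single sphere in a generic direction until it first touches another. By label symmetry we may take the pair to be $(1,2)$.

Let $X_0$ be any such boundary configuration and $\mathbf w_0$ any tangential velocity. We prove that **$(X_0,\mathbf w_0)$ lies in the support of $A$.**

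Suppose instead that $A$ vanishes on a neighborhood $\mathcal O$ of this point. Repeat Sec. II C using only windows and compact sets inside $\mathcal O$. The pole at $\kappa$ is now absent, so the argument works with $p_1=\bar p$ and gives $p_*=2$.

Fix $p$ with $\max(\kappa,0)<p<2$, so that $\Delta(p)>0$. The Appendix provides positive functions $G_p$ of degree $-p$ with $L_0G_p=-(1-p/2)G_{p+2}$. For small $s>0$, the function $\Xi=F_p-sG_p$ therefore satisfies

$$c\rho^{-p}\le\Xi\le C\rho^{-p},\qquad L_0\Xi\ge c\rho^{-2}\Xi,\qquad\delta\Xi\ge0.\tag{16}$$

Take a window $\eta$ supported in $\mathcal O$ and positive at $(X_0,\mathbf w_0)$. Take also a smooth nonincreasing function $q(E)\ge0$, equal to 1 up to an energy larger than $w_0^2$, and zero for large $E$. Define

$$Q=[\eta\,q(E)]^4,\qquad Z=\tau Q\,\Xi,$$

with $\tau>0$ small. Velocities are bounded on the support of $Q$, so $|LQ|\le CQ^{1/2}$ and $|\partial_uQ|\le CQ^{3/4}$.

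Where $Z\ge1$ we have $\rho^p\le C\tau Q$. There $\rho$ is small and $Q^{-1/4}\le\rho^{-1/2}$. Consequently

$$\frac{LZ}{Z}\ge c\rho^{-2}-C\rho^{-1}-C\rho^{-3/2}>0$$

on this set, if $\tau$ is small enough.

Let $\Phi$ be smooth and convex, zero on $(-\infty,1]$, strictly increasing on $(1,\infty)$, and linear at infinity. No impulse decreases $\Phi(Z)$, because $E$ does not increase and $\delta\Xi\ge0$. Itô's formula for $\theta(\rho/\varepsilon)\Phi(Z)$ and stationarity give

$$\int\theta(\rho/\varepsilon)\,\Phi'(Z)\,LZ\,d\mu\le C\varepsilon^{-p-2}\mu(K,\rho\le2\varepsilon)+C\varepsilon^{-p}\nu(K,\varepsilon\le y\le2\varepsilon/\alpha).\tag{17}$$

The right side tends to zero because $p<p_*$. Therefore $\mu(Z>1)=0$.

However, $\Xi$ diverges as $\rho\to0$. The set $Z>1$ thus contains an open set of states with configuration in $\mathcal D$. This contradiction proves the claim.

Stationarity is in fact inessential. One may let the windows depend on time, with compact support in $t>0$, and integrate $\mu$ and $\nu$ over time. The same proofs then apply to any solution of (1) with property 1 and contact-free initial data of finite mean energy.

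## III. SHORT SCALE STRUCTURE OF THE NESS

### A. Collisional moments and grazing collisions

The moments $M_{nm}$ of [1] are precollisional contact integrals of $g^n(y/g)^mf^{(2)}$. The dynamic contact correlation $\chi^{(-)}$, the collision frequency $\omega$, the excess pressure and the dissipation rate are proportional to $M_{00},M_{11},M_{22}$ and $M_{33}$, respectively. Since all collisions contribute nonnegatively,

$$M_{nm}\ge c\int\eta\,g^{n-m}y^{m-1}d\nu.\tag{18}$$

By (14), if $A_\eta>0$, then $\int_{y\le1}\eta\,y^{m-1}d\nu$ is finite exactly when $m>\beta-1$. Section II E allows us to choose such a window away from $\mathbf w=0$. Hence $M_{nm}=\infty$ for every $n$ whenever $m\le\beta-1$. In particular, for the complete fluid,

$$\boxed{\ \chi^{(-)}=\infty\quad(\alpha\le1/2),\qquad\quad\omega=\infty\quad(\alpha\le e^{-\pi/\sqrt3}).\ }\tag{19}$$

At the thresholds, the divergence within a window is logarithmic. Because $\beta<5/2$, the singularity is always integrable in the pressure and in the dissipation rate. This accounts for the hierarchy of sensitivities found in [1].

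It also corrects the inference made there that the singularity gives a finite collision frequency down to $\alpha=0$. The simulations used discrete kicks and a rule preventing collapse, and their finite value is not a property of the white noise model.

Under molecular chaos, the rate of collisions with $y/g<\varepsilon$ is $O(\varepsilon^2)$, whatever the one-particle distribution. By (14) the true rate is at least $c\,\varepsilon^{2-\beta}$, with $\beta>0$. **Molecular chaos thus fails for every $\alpha<1$.** In terms of the impact parameter $b=w/g$, the singularity is $(1-b)^{-\beta/2}$.

The violation occurs at every tangential velocity, so it is not confined to slow pairs. Near the elastic limit it is weak, since (7) gives $\beta\simeq(2\sqrt3/\pi)(1-\alpha)$.

### B. Radial distribution function

The static contact values of approaching and receding pairs are measured in a shell of thickness $\ell$. Up to a common normalization, they and their dynamic counterpart are

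$$Y^{(\mp)}(\ell)=\frac1\ell\int_{h<\ell,\ \mp u>0}\eta\,d\mu,\qquad Y_0=\int\eta\,y^{-1}d\nu.\tag{20}$$

Equation (15) covers only $|u|=O(\ell^{1/3})$. To treat larger velocities, use $\psi=(1-h/\ell)_+\zeta(u)$ in (3). The kink is allowed because $h(t)$ is absolutely continuous. We find

$$\frac1\ell\int_{h<\ell}\eta\,u\zeta\,d\mu=\int\eta\,[\zeta(\alpha y)-\zeta(-y)]\,d\nu+\mathcal E,\tag{21}$$

with

$$|\mathcal E|\le C\int_{K,\,h<\ell}\big(|\zeta''|+|\zeta'|+(1+\sqrt E)|\zeta|\big)d\mu .$$

First let $\zeta$ be an odd bump on a scale $V$, with $\ell^{1/3}\le V\le1$ and $u\zeta\ge0$. By Sec. II D and Cauchy–Schwarz, the right side of (21) is $O(V^\kappa+V^{1+\kappa/2})=O(V^\kappa)$. Thus

$$\mu_V:=\mu(K,\,h<\ell,\,V\le|u|\le2V)\le C\ell V^{\kappa-1}.$$

Similarly, $\zeta=\mathrm{sgn}(u)\,\theta(2|u|)$ gives $\mu(K,h<\ell,|u|\ge1)\le C\ell$.

Next put $\varepsilon=\ell^{1/3}$, fix $B\ge1$, and take $\zeta=u^{-1}\theta(|u|/B\varepsilon)$ on one half-line and zero on the other. Summing over $V=2^jB\varepsilon\le1$, we get

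$$|\mathcal E|\le C\sum_V\big(V^{-3}\mu_V+V^{-1}\mu_V^{1/2}\big)+C\ell^{1/2}\le CB^{\kappa-4}\varepsilon^{\kappa-1}+C\varepsilon^{\kappa/2}.$$

The last term is $o(\varepsilon^{\kappa-1})$ because $\kappa<2$. For approaching pairs, (21) now reads

$$Y^{(-)}=\frac1\ell\int_{h<\ell,\,u<0}\eta\,[1-\theta(|u|/B\varepsilon)]\,d\mu+\int\eta\,\frac{\theta(y/B\varepsilon)}{y}\,d\nu+\mathcal E .$$

For receding pairs, the first integral is over $u>0$, and $y$ is replaced by $\alpha y$ in the second integrand.

Apply (15) to the first integral and (14) to the second. If $\beta<1$, first subtract from the second integral its limit, which is $Y_0$ or $Y_0/\alpha$. For receding pairs, use $\alpha^{\beta-2}=a(\beta)$. Let $\varepsilon\to0$ and then $B\to\infty$. The remaining integrals are given in (A5), and the result is

$$\begin{aligned}
\alpha>\tfrac12:&\quad Y^{(-)}=Y_0+A_\eta k_\beta\,\ell^{(1-\beta)/3},&&Y^{(+)}=Y_0/\alpha+2A_\eta k_\beta\,\ell^{(1-\beta)/3},\\
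\alpha<\tfrac12:&\quad Y^{(-)}=A_\eta k_\beta\,\ell^{(1-\beta)/3},&&Y^{(+)}=2A_\eta k_\beta\,\ell^{(1-\beta)/3},
\end{aligned}\tag{22}$$

up to errors $o(\ell^{(1-\beta)/3})$. The coefficient is

$$k_\beta=\frac{3^{(\beta-1)/3}\,\Gamma\big(\frac{\beta+2}3\big)\,\Gamma\big(\frac{\beta-1}3\big)}{(4-\beta)\,\Gamma(\beta)}.$$

At $\alpha=1/2$ the first integral and $\mathcal E$ stay bounded. The second integral then gives $Y^{(-)}\simeq\frac13A_\eta\ln(1/\ell)$ and $Y^{(+)}\simeq\frac23A_\eta\ln(1/\ell)$.

In every window with $A_\eta>0$ we therefore have

$$\boxed{\ \lim_{\ell\to0}\frac{Y^{(-)}(\ell)}{Y^{(+)}(\ell)}=\max\Big(\alpha,\frac12\Big).\ }\tag{23}$$

Reference [1] asked whether the flux relation $Y^{(-)}=\alpha Y^{(+)}$ survives the noise. For isolated pairs, it survives exactly when $\alpha\ge1/2$. For $\alpha>1/2$ the static and dynamic contact values coincide. They are approached through a cusp of infinite slope, since $k_\beta<0$.

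For $\alpha\le1/2$ the radial distribution function of the complete fluid is unbounded at contact. An extrapolated contact value then depends on the resolution.

### C. Noise-induced recollisions

Suppose that a pair leaves contact along the normal $\hat{\mathbf n}$, with relative velocity $\mathbf g$ and normal component $u>0$. Until either partner touches a sphere again,

$$\mathbf r(t)=\sigma\hat{\mathbf n}+\mathbf gt+\mathbf X(t),\qquad\mathbf X(t)=\sqrt2\int_0^t\mathbf W(s)\,ds,$$

where $\mathbf W$ is a Wiener process independent of the past.

Let $P_{\rm rec}$ be the probability that this free motion returns to $r=\sigma$. At any $N$ and any density, it bounds the conditional probability of a recollision without a third partner. Returns around the periodic box are not counted. We show that $P_{\rm rec}$ is governed by $\Lambda=ug^2/\sigma$.

For $t\le4\sigma/g$, a return requires

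$$|\mathbf X(t)|\ge|\sigma\hat{\mathbf n}+\mathbf gt|-\sigma\ge\frac{2\sigma ut+g^2t^2}{6\sigma}.$$

Divide this time range at the points $t_j=2^ju\sigma/g^2$, $j\in\mathbb Z$. The Gaussian maximal inequality gives $P(\sup_{t\le T}|\mathbf X|\ge x)\le Ce^{-cx^2/T^3}$. For $\Lambda\ge1$, the return probability in this range is therefore at most

$$C\sum_j\exp[-c\Lambda(2^j+2^{-j})]\le Ce^{-c\Lambda}.$$

For $t>4\sigma/g$, we bound the probability by the mean number of crossings of the sphere $r=\sigma$. On that sphere the density of $\mathbf r(t)$ is at most $Ct^{-3d/2}e^{-cg^2/t}$. The conditional mean speed there is at most $C(g+\sqrt t)$. Rice's formula gives the bound

$$C\sigma^{d-1}\int_0^\infty t^{-3d/2}(g+\sqrt t)\,e^{-cg^2/t}\,dt\le C(\sigma/g^3)^{d-1}.$$

For the converse, rescale time as $t=u^2s$. Brownian scaling and $u\le g$ give, with $\mathbf X'$ a copy of $\mathbf X$,

$$\frac{r^2-\sigma^2}{2\sigma u^3}\le s+\hat{\mathbf n}\cdot\mathbf X'(s)+\frac\Lambda2\big(s+|\mathbf X'(s)|\big)^2 .$$

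Almost surely $s+\hat{\mathbf n}\cdot\mathbf X'(s)$ becomes negative, by Brownian scaling and the zero–one law. Hence $P_{\rm rec}\to1$ as $\Lambda\to0$, uniformly in the remaining parameters.

Restoring units, so that $\Lambda=ug^2/(\xi_0^2\sigma)$, we have proved

$$\boxed{\ P_{\rm rec}\le C\Big[e^{-c\Lambda}+\Big(\frac{\xi_0^2\sigma}{g^3}\Big)^{d-1}\Big],\qquad P_{\rm rec}\to1\ \text{ as }\Lambda\to0.\ }\tag{24}$$

These constants depend only on $d$. Since $\xi_0^2\sigma/g^3\le1/\Lambda$, the upper bound vanishes as $\Lambda\to\infty$. The recollision pocket is thus the region $ug^2\lesssim\xi_0^2\sigma$.

Let $\phi$ be the packing fraction, and let $\chi_{\rm E}$ and $v_{\rm E}$ be the Enskog contact factor and reference thermal velocity of [1]. The definition of $v_{\rm E}$ gives the identity

$$\xi_0^2\sigma=2^{d-3/2}\pi^{-1/2}(1-\alpha^2)\,\chi_{\rm E}\,\phi\;v_{\rm E}^3.\tag{25}$$

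For pairs with $g\sim v_{\rm E}$, the pocket therefore has relative width of order $(1-\alpha^2)\chi_{\rm E}\phi$. It grows with both inelasticity and density, which are the trends reported in [1].

## IV. CONCLUSION

We have replaced the numerical picture of a singular pocket in the driven granular fluid by exact statements about its $N$-particle steady state. Near an isolated grazing contact, the pair distribution has the scaling form (15), with an amplitude that never vanishes. Density, dimension and collective correlations affect this amplitude but not the exponent or the scaling function. The divergences (19) and the contact ratio (23) follow, and (24) gives the range of the recollisions.

The asymptotic laws hold at fixed $N$, for bounded tangential velocities, and for pairs separated from all other spheres by a fixed, arbitrarily small margin. For $N=2$ the last restriction is void. For larger $N$, clusters of three or more touching spheres may add further singularities. They cannot remove the divergences (19), but we have not proved that the complete moments are finite above the thresholds. Controlling such clusters, and evaluating $A$ in the thermodynamic limit, remain open problems.

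## APPENDIX: SOLUTIONS OF THE NORMAL MOTION PROBLEM

Put $x=u^3/9h$, with the real cube root $x^{1/3}=u/(9h)^{1/3}$. For $\psi=h^{-p/3}f(x)$, the equation $L_0\psi=0$ is Kummer's equation $xf''+(\frac23-x)f'-\frac p3f=0$. In terms of Kummer's function $M$, define

$$F_p=(9h)^{-p/3}\left[\frac{\Gamma(\frac13)}{\Gamma(\frac{p+1}3)}M\Big(\frac p3,\frac23,x\Big)+\frac{\Gamma(-\frac13)}{\Gamma(\frac p3)}\,x^{1/3}M\Big(\frac{p+1}3,\frac43,x\Big)\right].\tag{A1}$$

For $x>0$ the bracket is Tricomi's function $U(\frac p3,\frac23,x)\simeq x^{-p/3}$. For $x\to-\infty$ one has $M(a,b,x)\simeq\Gamma(b)|x|^{-a}/\Gamma(b-a)$ [14]. By the reflection formula, the bracket then behaves as

$$|x|^{-p/3}\,\frac{\sin[\pi(p+1)/3]+\sin(\pi p/3)}{\sin(\pi/3)}=a(p)\,|x|^{-p/3}.$$

This proves (5). The full expansions in $1/x$ may be differentiated and are locally uniform in $p$. They give smoothness up to $h=0$, with $F_p(h,\pm y)-F_p(0,\pm y)=O(hy^{-p-3})$.

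Let $0<p\le2$. For $x>0$, positivity follows from the integral representation of $U$. For $x\le0$, both terms of (A1) are nonnegative and the first is positive, by $M(a,b,x)=e^xM(b-a,b,-x)$. Positivity at $h=0$ follows from (5).

The transition density of $L_0$ in the whole plane, from $z=(h,u)$ to $z'=(h',u')$, is

$$P_t(z,z')=\frac{\sqrt3}{2\pi t^2}\exp\left[-\frac{(u'-u)^2}{4t}-\frac{3\,[h'-h-t(u+u')/2]^2}{t^3}\right].\tag{A2}$$

The function $\Psi(z)=\int_0^\infty dt\int P_t(z,z')H(z')\,dz'$ is smooth and solves $L_0\Psi=-H$. The kernel $\int_0^\infty P_t\,dt$ has degree $-2$ jointly in $(z,z')$. It is smooth when $\rho(z)=1$ and $z'$ is near the origin, which gives (8).

The functions used in Sec. II E are $G_p=\int_0^\infty t^{1-p/2}P_t(z,0)\,dt$, for $p>0$. Their differential equation follows from $L_0P_t=\partial_tP_t$ and an integration by parts.

For every potential $\Psi$ we claim that

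$$\mathcal J[\Psi]:=\iint_{h>0}F_\beta(h,-u)\,L_0\Psi\,dh\,du+\int_0^\infty y^{1-\beta}\,\delta\Psi(y)\,dy=0.\tag{A3}$$

If $\Psi$ has compact support avoiding the origin, this is an integration by parts. Indeed $F_\beta(h,-u)$ solves the adjoint equation, and the boundary terms cancel because $a(\beta)\alpha^{2-\beta}=1$.

A cutoff at large $\rho\sim B$ produces an error $O(B^{-\beta})$. If $\Psi(0,0)=0$, a cutoff at small $\rho\sim\varepsilon$ produces an error $O(\varepsilon^{3-\beta})$. Hence $\mathcal J[\Psi]=j\,\Psi(0,0)$ for some constant $j$. But $\mathcal J[\Psi^\varepsilon]=\varepsilon^{2-\beta}\mathcal J[\Psi]$, so $j=0$ for $\beta\ne2$. The case $\beta=2$ follows by continuity.

Finally, for $\beta>0$,

$$F_\beta(h,u)=C_\beta\int_0^\infty k^{\beta-1}e^{-k^3h}\,\mathrm{Ai}(ku)\,dk,\qquad C_\beta=\frac{3^{(\beta+2)/3}\,\Gamma(\frac{\beta+2}3)}{\Gamma(\beta)}.\tag{A4}$$

Both sides solve the same Kummer equation and are bounded as $u\to+\infty$. They have the same value at $h=0$, $u>0$, by the Mellin transform of Ai [14].

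The integrals of Ai over the positive and negative half-lines are $1/3$ and $2/3$, and the partial integrals are bounded. For $\beta>1$ we may therefore integrate (A4) over velocity, which gives

$$\int_0^1dh\int_0^\infty F_\beta(h,y)\,dy=k_\beta,\qquad\int_0^1dh\int_0^\infty F_\beta(h,-y)\,dy=2k_\beta.\tag{A5}$$

To continue (A5) in $\beta$, subtract the tail $F_\beta(0,\pm y)$ on $y>1$ and add back its integral. The $O(hy^{-\beta-3})$ remainder makes the resulting expression meromorphic for $0<\mathrm{Re}\,\beta<4$. It follows that (A5) also holds for $0<\beta<1$, with $F_\beta(h,\pm y)$ replaced by $F_\beta(h,\pm y)-F_\beta(0,\pm y)$.
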